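\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
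\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Spec}{Spec}

\title[Rational singularities of point configurations]{Rational singularities of point configurations\\ on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M12, 14B05, 14E18, 14N20, 13C40}
\keywords{Determinantal variety, point configuration, rational singularity, Du Bois singularity, jet scheme.}

\begin{document}

\begin{abstract}
Let $X_{r,d,n}$ be the variety of $n$-tuples of points of $\PP^r$ contained in some hypersurface of degree $d$. Caminata, Moon, and Schaffler proved that it is normal and Cohen--Macaulay for $r\ge2$. We decide exactly when it has rational singularities. For $r,d\geq2$ and $n\geq\binom{r+d}{d}$, this happens in characteristic zero if and only if $(d-1)n<r\binom{r+d}{r+1}-r$, and the singularities are Du Bois if and only if the weak inequality holds. The strict inequality also characterizes pseudo-rationality in characteristic larger than $d$. In every characteristic, we compute the codimension of the singular locus.
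\end{abstract}

\maketitle

\section{Introduction}

This paper is about the singularities of
\[
X_{r,d,n}=\{\bp=(p_1,\ldots,p_n)\in(\PP^r)^n\mid\text{some hypersurface of degree $d$ contains all the $p_i$}\},
\]
where $r\geq2$. Put $b=\binom{r+d}{d}$. If $n<b$, every configuration belongs to $X_{r,d,n}$. If $n\geq b$, its equations are the maximal minors of the $b\times n$ \emph{multi-Veronese matrix}, whose $i$-th column lists the monomials of degree $d$ in the coordinates of $p_i$. For $n=b$ there is one equation, the multivariate Vandermonde determinant.

\subsection{Rational singularities of determinantal varieties}

Generic determinantal varieties are irreducible, normal, and Cohen--Macaulay, and they have rational singularities \cite{BV88}. This covers the case $d=1$. Hankel determinantal varieties have the same four properties \cite{CMSV18}. The main theorem of Caminata, Moon, and Schaffler \cite[Theorem~A]{CMS22} establishes the first three for $X_{r,d,n}$. More recently, Alstad, Duff, and Katzman \cite{ADK26} proved that the analogous ideals for Segre embeddings are prime and Cohen--Macaulay.

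The fourth property is not settled in these works. We show that it depends on a sharp bound for the number of points. For $d\geq2$, set
\[
n_0=n_0(r,d):=\frac{r}{d-1}\left(\binom{r+d}{r+1}-1\right).
\]

\begin{theoremletter}[Theorem~\ref{thm:main}]\label{thm:A}
Let $r,d\geq2$ and $n\geq b$.
\begin{enumerate}
\item In characteristic zero, $X_{r,d,n}$ has rational singularities if and only if $n<n_0$.
\item Over $\mathbb{C}$, it has Du Bois singularities if and only if $n\leq n_0$.
\item In characteristic larger than $d$, it is pseudo-rational if and only if $n<n_0$.
\end{enumerate}
If $n\geq n_0$, then $X_{r,d,n}$ is not pseudo-rational in any characteristic.
\end{theoremletter}

The range $b\leq n<n_0$ is nonempty exactly when $d\leq r$ and $(r,d)\neq(2,2)$. For quadrics the condition reads $n<r(r+1)$. Since rational singularities are normal and Cohen--Macaulay, part (1) strengthens \cite[Theorem~A]{CMS22} in this range and shows that no such strengthening exists outside it. We do not prove pseudo-rationality in positive characteristic at most $d$; see Question~\ref{que:smallchar}.

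The classification extends to the affine multicone.

\begin{theoremletter}[Theorem~\ref{thm:ring}]\label{thm:B}
Let $r,d\geq2$ and $n\geq b$. In characteristic zero, the quotient of the polynomial ring by the maximal minors of the multi-Veronese matrix is a normal domain with rational singularities if and only if $n<n_0$.
\end{theoremletter}

A more elementary argument sharpens normality for all parameters and in all characteristics, by giving the best Serre condition $(R_k)$ that holds.

\begin{theoremletter}[Theorem~\ref{thm:codim}]\label{thm:C}
Let $r,d\geq2$ and $n\geq b$. The singular locus of $X_{r,d,n}$ has codimension
\[
\min\left\{2r-1,\ n-b+3,\ \binom{r+d-1}{d}-r+1\right\}.
\]
\end{theoremletter}

\subsection{Incidence varieties and jets}

We work on the variety $\cU^n$ of pairs consisting of a hypersurface and $n$ points on it. Passing to an incidence variety goes back to Kempf \cite{Kem73}. The closest result is due to Bath and Musta\c{t}\u{a} \cite[Theorem~1.3]{BM26}: a determinantal hypersurface has rational singularities if and only if its incidence variety has the expected dimension and rational singularities. For $n=b$, this moves the problem from $X_{r,d,n}$ to $\cU^n$, where it remains to be solved.

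The number $n_0$ comes from a single divisor over $\cU^n$, along which the hypersurface degenerates to a $d$-fold hyperplane. The main task is to show that no other divisor gives a smaller bound. Following Musta\c{t}\u{a} \cite{Mus01} and Ein--Musta\c{t}\u{a} \cite{EM04}, we translate this into an estimate for the dimensions of jet schemes. As in \cite{Doc13,BM26}, we use the elementary divisors of the matrix along a jet.

To prove the estimate, we first reduce to families of jets that are stable under permuting the points. We then replace the points by $t$-adic polydiscs and enlarge these one coordinate at a time. At each radius, the infinitesimal motions of the points act by multiplication on the leading terms of polynomials. By symmetry, a Castelnuovo-type inequality applies to this multiplication and bounds the number of motions. Integrating over the radius gives the estimate.

\subsection{Structure of the paper}

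Section~\ref{sec:incidence} compares $X_{r,d,n}$ with $\cU^n$ and constructs the divisor responsible for $n_0$. Section~\ref{sec:jets} contains the estimate for symmetric families of jets. Theorems~\ref{thm:A} and \ref{thm:C} are proved in Section~\ref{sec:sing}. Section~\ref{sec:app} gives Theorem~\ref{thm:B} and some examples. Appendix~\ref{sec:appendix} reviews discrepancies and their relation to jets.

\subsection*{Conventions}

The base field $\Bbbk$ is algebraically closed. We always assume $r,d\geq2$ and $n\geq b$. We write $\Bbbk_m=\Bbbk[t]/(t^m)$, and regard the set $Y(\Bbbk_m)$ of jets of a variety $Y$ as an algebraic set over $\Bbbk$. Numbered references to \cite{CMS22} follow its arXiv version.

\section{The incidence variety and its discrepancies}\label{sec:incidence}

\begin{notation}
For $j\geq0$, let
\[
b_j=\binom{r+j}{j},\qquad \beta_j=b_0+\cdots+b_{j-1}=\binom{r+j}{r+1}=\frac{j\,b_j}{r+1},\qquad \delta_j=b_j-\beta_j.
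\]
Thus $b=b_d$ and $\delta_1=r$. We put $\beta=\beta_d$ and $D=b-1+n(r-1)$.
\end{notation}

From $(r+1)\beta=db$ and Pascal's rule we get
\begin{equation}\label{eq:n0}
(d-1)(n_0-b)=\delta_d-\delta_1,\qquad \delta_j-\delta_{j-1}=\binom{r+j-1}{j}-\binom{r+j-1}{j-1}.
\end{equation}
The last difference is positive for $j<r$ and zero for $j=r$, while $\delta_d\leq0$ for $d>r$. Hence $n_0<b$ if $d>r$, $n_0=b$ if $r=d=2$, and $n_0>b$ otherwise.

Let $\cU^n\subseteq|\cO_{\PP^r}(d)|\times(\PP^r)^n$ be defined by $F(p_1)=\cdots=F(p_n)=0$, and let $g\colon\cU^n\to X_{r,d,n}$ be the projection. We use the following facts from \cite[Theorem~A, Corollary~3.5, and Remark~4.15]{CMS22}: $X_{r,d,n}$ is a normal Cohen--Macaulay variety of dimension $D$, $\cU^n$ is a normal irreducible complete intersection, and $g$ is birational.

Let $V$ be the space of polynomials of degree at most $d$ in $x_1,\ldots,x_r$. After a choice of affine coordinates on $\PP^r$, a nonzero linear form $\phi$ on $V$ gives an affine space $H=\{\phi=1\}\subseteq V$ and an open subset
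\begin{equation}\label{eq:chart}
Y=\{(F,\bp)\in H\times(\Aff^r)^n\mid F(p_1)=\cdots=F(p_n)=0\}
\end{equation}
of $\cU^n$. These charts cover $\cU^n$.

The invariant $a_E$ below is recalled in Definition~\ref{def:aE}. It is the log discrepancy on a Gorenstein variety, and it is defined on every normal variety.

\begin{lemma}\label{lem:compare}
For every prime divisor $E$ over $X_{r,d,n}$, we have $a_E(X_{r,d,n})=a_E(\cU^n)$.
\end{lemma}

\begin{proof}
Write $X=X_{r,d,n}$. The $j$-th term of the Koszul resolution of $\cO_{\cU^n}$ is a sum of line bundles $\cO_{\PP^{b-1}}(-j)\boxtimes L$. Since $\rH^{i+j}(\cO_{\PP^{b-1}}(-j))=0$ for $i>0$ and $j\geq0$, we have $R^ig_*\cO_{\cU^n}=0$ for $i>0$. By normality, $g_*\cO_{\cU^n}=\cO_X$. Both varieties are Cohen--Macaulay, so Grothendieck duality gives $g_*\omega_{\cU^n}=\omega_X$ as sheaves of rational forms.

By adjunction, $\omega_{\cU^n}$ is the restriction of $\cO(n-b)\boxtimes\cO(d-r-1,\ldots,d-r-1)$. As $n\geq b$, the map $g^*g_*\omega_{\cU^n}\to\omega_{\cU^n}$ is surjective. So the local sections of $\omega_X$ generate $\omega_{\cU^n}$ at the center of $E$, and the two minimal orders along $E$ agree.
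\end{proof}

\begin{proposition}\label{prop:divisor}
In any characteristic, there is a prime divisor $E$ over $\cU^n$ with
\[
a_E(\cU^n)=(d-1)(n_0-n).
\]
\end{proposition}

\begin{proof}
Write the points of $\Aff^r$ as $(y,z)\in\Aff^{r-1}\times\Aff^1$, and take the chart $Y$ where the coefficient of $z^d$ in $F$ is $1$. Consider the affine space parametrizing a scalar $t$, an affine function $\ell(y)$, a polynomial
\[
G(y,u)=u^d+G_1(y)u^{d-1}+\cdots+G_d(y),\qquad\deg G_j\leq j,
\]
points $y_1,\ldots,y_n\in\Aff^{r-1}$, and scalars $u_{r+2},\ldots,u_n$. Put $u_1=\cdots=u_r=0$ and $u_{r+1}=1$. Map this space to $H\times(\Aff^r)^n$ by
\[
F(y,z)=t^d\,G\bigl(y,(z-\ell(y))/t\bigr),\qquad p_i=(y_i,\ \ell(y_i)+tu_i).
\]
Let $\theta$ be the determinant with rows $(1,y_i)$, $1\leq i\leq r$. The map is an open immersion on $\{t\theta\neq0\}$, because $p_1,\ldots,p_r$ determine $\ell$ and then $p_{r+1}$ determines $t$.

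Its Jacobian matrix is block triangular. The variables $\ell,t,u_i$ contribute $\pm\theta\,t^{n-r-1}$ to the determinant. The map $G\mapsto F$ multiplies $G_j$ by $t^j$ and then applies the unipotent substitution $z\mapsto z-\ell$. So it contributes $t$ to the power $\sum_j j\binom{r-1+j}{j}=r\beta$.

Let $Y_0$ be defined by $\theta\neq0$ and $G(y_i,u_i)=0$ for all $i$, in the variables other than $t$. It is nonempty, as $G=u^{d-1}(u-1)$ shows, and $\mathbb{G}_m\times Y_0$ is an open subset of $Y$. Hence $Y_0$ is a normal complete intersection and $\Aff^1\times Y_0\to Y$ is birational. Each $F(p_i)$ pulls back to $t^dG(y_i,u_i)$. Therefore the residue form generating $\omega_Y$ pulls back to $t^{\,n-r-1+r\beta-nd}$ times a generator of $\omega_{\Aff^1\times Y_0}$. For $E=\{0\}\times Y_0$, this gives $a_E=r(\beta-1)-(d-1)n$.
\end{proof}

\section{Symmetric families of jets}\label{sec:jets}

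Fix a chart as in \eqref{eq:chart}. The symmetric group $S_n$ acts by permuting the points. The goal of this section is the following estimate.

\begin{proposition}\label{prop:key}
Suppose that $\chr\Bbbk=0$ or $\chr\Bbbk>d$, and that $n\leq n_0$. Let $Z\subseteq Y(\Bbbk_m)$ be an irreducible closed $S_n$-stable subset on which $\nabla F(p_i)\equiv0\pmod t$ for all $i$. Then $\dim Z\leq mD$, and the inequality is strict if $n<n_0$.
\end{proposition}

Note that $b\leq n\leq n_0$ forces $d\leq r$.

\subsection{Two inequalities}

Let $\kappa$ be an infinite field and $A$ a $\kappa$-vector space. We call a finite-dimensional subspace $C\subseteq A^n$ \emph{uniform} if, for $I\subseteq\{1,\ldots,n\}$, the dimension of its projection to $A^I$ depends only on $|I|$. For $N\subseteq\kappa^n$, let $NC$ be the span of the componentwise products $\xi c$ with $\xi\in N$ and $c\in C$. The next lemma is a form of Castelnuovo's argument for points in uniform position (compare \cite[Chapter~III]{ACGH85}).

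\begin{lemma}\label{lem:castelnuovo}
If $N\subseteq\kappa^n$ and $C\subseteq A^n$ are nonzero and uniform, then
\[
\dim NC\geq\min\{n,\ \dim C+\dim N-1\}.
\]
\end{lemma}

\begin{proof}
Let $f(j)$ be the dimension of the projection of $C$ to $j$ components. If $f(j)=f(j+1)$, then an element with $j$ zero components has every other component zero, so $f(j)=\dim C$. Thus $f$ increases strictly until it reaches $\dim C$, say at $j_0\leq\dim C$. Applied to $N$, this shows that any $\nu=\dim N$ components of an element of $N$ can be prescribed.

Choose a nonzero $c\in C$ whose first $j_0-1$ components vanish. Its other components are nonzero. For $j_0<j\leq\min\{n,j_0+\nu-1\}$, choose $\xi^{(j)}\in N$ that vanishes in positions $j_0,\ldots,j-1$ but not in position $j$. The first nonzero component of $\xi^{(j)}c$ is then the $j$-th. Finally, choose $\xi\in N$ with no zero component. The space $\xi C$ has dimension $\dim C$ and projects injectively to the first $j_0$ components. Together with the $\xi^{(j)}c$, it spans a space of dimension $\dim C+\min\{n-j_0,\nu-1\}$.
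\end{proof}

\begin{lemma}\label{lem:numerical}
Let $d\leq r$ and $1\leq M\leq d$. Let $\nu,h_0,\ldots,h_M$ be positive integers, and put $\rho_k=h_k+\cdots+h_M$. Suppose that $\rho_k\leq b_{d-k}$ for $0\leq k\leq M$ and $h_{k-1}\geq h_k+\nu-1$ for $1\leq k\leq M$. Then
\[
\nu+\rho_1+\cdots+\rho_M\leq b-(M-1)(n_0-b).
\]
\end{lemma}

\begin{proof}
Let $Q$ be the left side, $\epsilon=n_0-b$, and $i=d-M+1$. We have $\nu+\rho_M\leq h_{M-1}+1\leq\rho_{M-1}\leq b_i$. Hence
\[
Q\leq(\beta_d-\beta_i)+b_i=b-(\delta_d-\delta_i),
\]
and it suffices to have
\begin{equation}\label{eq:chord}
\delta_d-\delta_i\geq(d-i)\epsilon.
\end{equation}
By \eqref{eq:n0}, this says that $(i,\delta_i)$ lies on or below the chord from $(1,\delta_1)$ to $(d,\delta_d)$. It holds for $M=1$ and $M=d$. The second difference $\delta_{j+1}-2\delta_j+\delta_{j-1}=\binom{r+j-1}{j+1}-\binom{r+j-1}{j}$ is nonnegative for $j\leq r-2$. So $\delta$ is convex on $[1,r-1]$, which proves the lemma for $d<r$.

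It remains to treat $d=r$ and $2\leq M\leq r-1$. Here
\[
\delta_r=\frac{b}{r+1},\qquad\epsilon=\frac{b}{r^2-1}-\frac{r}{r-1}<\frac{b}{r^2-1}-1.
\]
Suppose $M\geq4$, so that $r\geq5$ and $i\leq r-3$. By convexity, it is enough to check \eqref{eq:chord} at $i=r-3$, where it reads $b/(2r-1)\geq3\epsilon$. For $r=5$, this is $28\geq111/4$. For $r\geq6$, it follows from $r^2-1\geq3(2r-1)$.

For $M=2,3$ we use instead $\rho_{M-2}\geq3(h_M+\nu-1)$, that is, $\nu+\rho_M\leq1+\rho_{M-2}/3$. Note that $b_{r-1}=b/2$ and $b_{r-2}=(r-1)b/(4r-2)$. If $M=2$, then $r\geq3$ and
\[
b-Q\geq b-\frac b2-\frac b3-1=\frac b6-1\geq\epsilon.
\]
If $M=3$, then $r\geq4$ and
\[
b-Q\geq b-\frac43b_{r-1}-b_{r-2}-1=\frac{(r+1)b}{6(2r-1)}-1.
\]
For $r=4$, this equals $22/3$, while $2\epsilon=20/3$. For $r\geq5$, it exceeds $b/12-1\geq2\epsilon$.
\end{proof}

\subsection{Motions of the points}

For the rest of the section, we work under the hypotheses of Proposition~\ref{prop:key}. Let $\kappa$ be the function field of $Z$ and $K=\kappa(\!(t)\!)$. Represent the generic point of $Z$ by
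\[
F\in V\otimes\kappa[t],\qquad p_i=(p_{i1},\ldots,p_{ir})\in\kappa[t]^r,
\]
of degree less than $m$ in $t$. The group $S_n$ acts on $\kappa$, fixing $F$ and permuting the $p_i$.

Since $\phi(F)=1$, the polynomial $F$ is nonzero modulo $t$. The set $\Bbbk^r$ is Zariski dense in $\kappa^r$. So, after a linear change of coordinates over $\Bbbk$, we may assume
\begin{equation}\label{eq:direction}
F\bigl(p_1+(s_1,0,\ldots,0)\bigr)\not\equiv0\pmod t
\end{equation}
as a polynomial in $s_1$.

Let $\cD=\mathrm{Der}_\Bbbk(\kappa)$. As $\Bbbk$ is perfect, $\dim_\kappa\cD=\dim Z$. We let $\cD$ act on $K$ and on $V_K=V\otimes K$ coefficientwise. For $1\leq j\leq r$ and $0\leq\mu\leq m$, define
\[
\cD_{j,\mu}=\{\eta\in\cD\mid \eta p_{il}=0\text{ and }\ord_t\eta p_{ij}\geq\mu\text{ for all $i$ and all }l>j\}.
\]
These spaces filter $\cD$, with $\cD_{r,0}=\cD$ and $\cD_{j,m}=\cD_{j-1,0}$. For $\mu<m$, taking the coefficients of $t^\mu$ in $\eta p_{1j},\ldots,\eta p_{nj}$ identifies $\cD_{j,\mu}/\cD_{j,\mu+1}$ with a subspace $N_{j,\mu}\subseteq\kappa^n$. Put $\nu_{j,\mu}=\dim N_{j,\mu}$.

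Let $\mathcal K$ be the module of all $G\in V\otimes\kappa[t]/(t^m)$ with $G(p_i)=0$ for every $i$, and let $e=\dim_\kappa\mathcal K$. A derivation $\eta\in\cD_{1,m}$ kills all the $p_i$. It is therefore determined by $\eta F$, which lies in the kernel of $\phi\colon\mathcal K\to\kappa[t]/(t^m)$. This map is surjective because $\phi(F)=1$. We conclude that
\begin{equation}\label{eq:dimZ}
\dim Z\leq\sum_{j=1}^r\sum_{\mu=0}^{m-1}\nu_{j,\mu}+e-m.
\end{equation}

\subsection{Weighted Taylor expansions}

For $G\in V_K$, write $G(p_i+s)=\sum_\alpha T_{i,\alpha}(G)s^\alpha$, where $s=(s_1,\ldots,s_r)$. For a set $J$ of $b$ pairs $(i,\alpha)$ with $|\alpha|\leq d$, let $\Delta_J\in K$ be the determinant of the corresponding functionals $T_{i,\alpha}$ in the monomial basis of $V$.

\begin{definition}
For $\bl=(\lambda_1,\ldots,\lambda_r)\in[0,m]^r$, give weight $1$ to $t$ and weight $\lambda_l$ to $s_l$. Set
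\[
v_{\bl}(G)=\min_{i,\alpha}\bigl(\ord_tT_{i,\alpha}(G)+\alpha\cdot\bl\bigr),\qquad
\Sigma(\bl)=\min_J\Bigl(\ord_t\Delta_J+\sum_{(i,\alpha)\in J}\alpha\cdot\bl\Bigr),
\]
and $\Psi(\bl)=\Sigma(\bl)+(n-b)\,v_{\bl}(F)$.
\end{definition}

Thus $v_{\bl}(G)$ is the least weight of a term occurring in one of the $G(p_i+s)$. Both $\Sigma(\bl)$ and $v_{\bl}(F)$ are minima of finitely many affine functions of $\bl$ with integer coefficients.

\begin{lemma}\label{lem:endpoints}
We have $\Psi(0,\ldots,0)=0$ and $\Psi(m,\ldots,m)\geq e+(n-b)m$.
\end{lemma}

\begin{proof}
Taylor expansion at $p_1$ is unitriangular over $\kappa[t]$, and $F\not\equiv0\pmod t$. This gives the first claim.

Let $\bl=(m,\ldots,m)$. By the Smith normal form of the evaluation map, there are a basis $G_1,\ldots,G_b$ of $V\otimes\kappa[[t]]$ and integers $0\leq e_l\leq m$ with sum $e$ such that $t^{e_l}$ divides every $G_l(p_i)$. Then $v_{\bl}(G_l)\geq e_l$. Computing $\Delta_J$ in this basis yields $\Sigma(\bl)\geq e$. Similarly, $v_{\bl}(F)\geq m$.
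\end{proof}

We join these two endpoints by the path made of the segments
\begin{equation}\label{eq:path}
\bl=(0,\ldots,0,\lambda,m,\ldots,m),\qquad0\leq\lambda\leq m,
\end{equation}
where $\lambda$ is in position $j$ and $1\leq j\leq r$. Fix $j$ and an \emph{irrational} $\lambda$.

For $0\neq G\in V_K$, all terms of weight $v_{\bl}(G)$ in the $G(p_i+s)$ have the same exponent of $s_j$. We denote it by $k(G)$. Collecting these terms and setting $t=s_j=1$, we obtain a nonzero vector
\[
\ini(G)\in A^n,\qquad A=\kappa[s_l\mid l\neq j].
\]
Define $C_k=\{\ini(G)\mid k(G)=k\}\cup\{0\}$. Multiplying $G$ by a power of $t$ does not change $\ini(G)$. So $C_k$ is the image of $\{G\mid v_{\bl}(G)\geq k\lambda\}$ under the map taking the part of weight $k\lambda$. In particular, it is a $\kappa$-subspace. Put $h_k=\dim C_k$ and $\rho_k=\sum_{l\geq k}h_l$.

\begin{lemma}\label{lem:slope}
We have $\rho_0=b$, $\rho_k\leq b_{d-k}$ for $0\leq k\leq d$, and $\partial\Sigma/\partial\lambda=\sum_{k\geq1}\rho_k$.
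\end{lemma}

\begin{proof}
Choose $J$ attaining the minimum in $\Sigma(\bl)$, and let $(G_{i,\alpha})_{(i,\alpha)\in J}$ be the basis of $V_K$ dual to the corresponding functionals. Cramer's rule and the minimality of $J$ give $v_{\bl}(G_{i,\alpha})=\alpha\cdot\bl$. It follows that
\[
v_{\bl}\Bigl(\sum c_{i,\alpha}G_{i,\alpha}\Bigr)=\min\bigl(\ord_tc_{i,\alpha}+\alpha\cdot\bl\bigr)\qquad(c_{i,\alpha}\in K).
\]
Hence the vectors $\ini(G_{i,\alpha})$ with $\alpha_j=k$ form a basis of $C_k$, and $\rho_0=b$. Since $\lambda$ is irrational, the affine functions of $\lambda$ attaining the minimum in $\Sigma$ all coincide. Their slope is $\sum_J\alpha_j=\sum_kkh_k=\sum_{k\geq1}\rho_k$.

The same construction of a basis applies to any $K$-subspace of $V_K$. Apply it to the polynomials of degree less than $k$ in $x_j$. They form a subspace of dimension $b-b_{d-k}$, and its nonzero elements satisfy $k(G)<k$. Thus $h_0+\cdots+h_{k-1}\geq b-b_{d-k}$.
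\end{proof}

The next lemma is the only place where the characteristic matters.

\begin{lemma}\label{lem:multiplication}
If $\mu<\lambda$, then $N_{j,\mu}\,C_k\subseteq C_{k-1}$ for $1\leq k\leq d$.
\end{lemma}

\begin{proof}
Let $\eta\in\cD_{j,\mu}$ have image $\xi\in N_{j,\mu}$, and let $k(G)=k$. We may assume $\xi\ini(G)\neq0$. By the chain rule,
\[
(\eta G)(p_i+s)=\eta\bigl(G(p_i+s)\bigr)-\sum_{l\leq j}(\eta p_{il})\,\frac{\partial}{\partial s_l}G(p_i+s).
\]
The first expression on the right involves only weights at least $v_{\bl}(G)$. So do the summands with $l<j$, because $\lambda_l=0$. The summand with $l=j$ involves only weights at least $v_{\bl}(G)+\mu-\lambda$, which is smaller than $v_{\bl}(G)$. Its part of exactly that weight is $k\,\xi_i\ini(G)_i\,s_j^{k-1}$ after setting $t=1$. As $k\neq0$ in $\Bbbk$, we obtain $k(\eta G)=k-1$ and $\ini(\eta G)=-k\,\xi\ini(G)$.
\end{proof}

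\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take a point \eqref{eq:path} with $\lambda\in(\mu,\mu+1)$ irrational. Put $\nu=\nu_{j,\mu}$, and let $M\leq d$ be the largest $k$ with $C_k\neq0$. We claim that
\begin{equation}\label{eq:local}
\nu_{j,\mu}+\frac{\partial\Psi}{\partial\lambda}\leq n,
\end{equation}
and that the inequality is strict if $M\geq2$ and $n<n_0$. The slope of $v_{\bl}(F)$ is $k(F)\leq M$. So, by Lemma~\ref{lem:slope}, the left side is at most
\[
L:=\nu+\rho_1+\cdots+\rho_M+(n-b)M.
\]
If $M=0$, then $L=\nu\leq n$. If $\nu=0$, then \eqref{eq:n0} gives $L\leq\beta+(n-b)+(d-1)(n_0-b)=n-r$.

Now let $M,\nu\geq1$. An element $\sigma\in S_n$ acts semilinearly on $A^n$ and $\kappa^n$ by $(\sigma c)_{\sigma(i)}=\sigma(c_i)$. We have $\sigma\ini(G)=\ini(\sigma G)$, and conjugation by $\sigma$ preserves $\cD_{j,\mu}$. Thus $C_k$ and $N_{j,\mu}$ are stable under $S_n$, and hence uniform. If $k\geq1$ and $h_k>0$, then $h_{k-1}<b\leq n$. So Lemmas~\ref{lem:castelnuovo} and \ref{lem:multiplication} give $h_{k-1}\geq h_k+\nu-1$. By descending induction, this holds for all $1\leq k\leq M$. Lemma~\ref{lem:numerical} now yields
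\[
L\leq b-(M-1)(n_0-b)+(n-b)M=n-(M-1)(n_0-n),
\]
which proves the claim.

The function $\Psi$ is continuous and piecewise linear. Integrating \eqref{eq:local} along the whole path, which has length $rm$, and using Lemma~\ref{lem:endpoints}, we find
\begin{equation}\label{eq:integrated}
\sum_{j,\mu}\nu_{j,\mu}+e+(n-b)m\leq nrm.
\end{equation}
With \eqref{eq:dimZ}, this gives $\dim Z\leq m(nr-n+b-1)=mD$.

Finally, take $j=1$ and $0<\lambda<1/d$. The terms of $F(p_i+s)$ of weight less than $1$ are those of $F(p_i+(s_1,0,\ldots,0))$ modulo $t$. Such terms exist by \eqref{eq:direction}. They are divisible by $s_1^2$, since $F(p_i)$ and $\nabla F(p_i)$ vanish modulo $t$. Hence $M\geq k(F)\geq2$ for all irrational $\lambda$ in this interval. If $n<n_0$, then \eqref{eq:local} is strict there, and so \eqref{eq:integrated} is strict.
\end{proof}

\section{Singularities of $X_{r,d,n}$}\label{sec:sing}

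\subsection{Rational and Du Bois singularities}

The fiber product structure of $\cU^n$ allows us to remove the symmetry assumption. Let $W\subseteq Y$ be the closed set where $\nabla F(p_i)=0$ for at least one $i$. By the Jacobian criterion, $Y$ is smooth outside $W$.

\begin{proposition}\label{prop:alljets}
Suppose that $\chr\Bbbk=0$ or $\chr\Bbbk>d$, and that $n\leq n_0$. For every $m\geq1$, the set of $\gamma\in Y(\Bbbk_m)$ with $\gamma(0)\in W$ has dimension at most $mD$. The inequality is strict if $n<n_0$.
\end{proposition}

\begin{proof}
For $F\in H(\Bbbk_m)$, let $\Gamma_F\subseteq\Bbbk_m^r$ be the set of $p$ with $F(p)=0$ and $\nabla F(p)\equiv0\pmod t$. The other solutions of $F(p)=0$ are jets of a smooth hypersurface, and they form a set of dimension at most $m(r-1)$.

A general hypersurface is smooth, so the constructible set $\{F\mid\Gamma_F\neq\emptyset\}$ has dimension less than $m(b-1)$. Partition it into finitely many irreducible locally closed sets $B$ on each of which $c=\dim\Gamma_F$ is constant. The jets in the statement that lie over $B$ form a set of dimension at most
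\[
\dim B+n\max\{c,\ m(r-1)\}.
\]
Since $\dim B+nm(r-1)<mD$, it remains to bound $\dim B+nc$.

Over an algebraic closure of $\Bbbk(B)$, choose a $c$-dimensional irreducible component $\Gamma$ of $\Gamma_F$, where $F$ is the generic point of $B$. The product $\Gamma^n$ over that field is irreducible. The closure $Z$ of its image in $Y(\Bbbk_m)$ is irreducible, $S_n$-stable, and of dimension $\dim B+nc$. Proposition~\ref{prop:key} applies to $Z$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $\chr\Bbbk=0$ or $\chr\Bbbk>d$. Then $X_{r,d,n}$ is pseudo-rational if and only if $n<n_0$. In particular, in characteristic zero it has rational singularities if and only if $n<n_0$. Over $\mathbb C$, it has Du Bois singularities if and only if $n\leq n_0$. In any characteristic, $X_{r,d,n}$ is not pseudo-rational when $n\geq n_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:compare} and Theorem~\ref{thm:criteria}, we must decide when all the integers $a_E(\cU^n)$ are positive, and when they are all nonnegative. Proposition~\ref{prop:divisor} shows, in any characteristic, that the first condition requires $n<n_0$ and the second requires $n\leq n_0$.

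Conversely, let $n\leq n_0$, and let $E$ be a prime divisor over $\cU^n$. Choose a chart $Y$ meeting its center. If the center in $Y$ is not contained in $W$, then it meets the smooth locus and $a_E\geq1$. Otherwise, Lemma~\ref{lem:jets} and Proposition~\ref{prop:alljets} give $mD-a_E\leq mD$ for large $m$, with strict inequality if $n<n_0$.
\end{proof}

\subsection{The codimension of the singular locus}

Here the characteristic is arbitrary. As in \cite{CMS22}, let $X_{r,d^2,n}$ be the locus of configurations lying on a pencil of hypersurfaces of degree $d$. By \cite[Theorems~4.5 and 4.6]{CMS22}, it consists of singular points of $X_{r,d,n}$. A configuration lying on a unique hypersurface $S$ is a smooth point if at most one index $i$ has $p_i\in S^{\mathrm{sing}}$. It is a singular point if $p_i=p_j\in S^{\mathrm{sing}}$ for some $i\neq j$.

\begin{theorem}\label{thm:codim}
The singular locus of $X_{r,d,n}$ has codimension
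\[
\min\{2r-1,\ n-b+3,\ b-b_{d-1}-r+1\}.
\]
\end{theorem}

\begin{proof}
We first show that the codimension of $X_{r,d^2,n}$ in $X_{r,d,n}$ is the minimum of the last two numbers. Pencils without a fixed component account for a set of dimension at most
\[
2(b-2)+n(r-2)=D-(n-b+3).
\]
Suppose the fixed part has degree $a$, with $1\leq a\leq d-1$, and that $k$ of the points lie outside it. These lie on the base locus of a pencil of degree $d-a$ without fixed components. Such $k$-tuples form a set of dimension at most
\[
\min\{kr,\ 2(b_{d-a}-2)+k(r-2)\}\leq k(r-1)+b_{d-a}-2.
\]
The total dimension is then at most $n(r-1)+b_a+b_{d-a}-3$. As $j\mapsto b_j$ is convex, $b_a+b_{d-a}\leq b_1+b_{d-1}$. So the codimension is at least $b-b_{d-1}-r+1$.

This last value is attained by taking $r-1$ arbitrary points, which lie on a pencil of hyperplanes, and the others on a hypersurface of degree $d-1$. Moreover, $X_{r,d^2,n}$ is defined by the minors of size $b-1$ of a $b\times n$ matrix. By \cite[Theorem~3]{EN62}, it has codimension at most $2(n-b+2)$ in $(\PP^r)^n$, hence at most $n-b+3$ in $X_{r,d,n}$.

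Next, consider the pairs $(S,\bp)\in\cU^n$ with $p_1,p_2\in S^{\mathrm{sing}}$. One singular point imposes $r+1$ conditions on $S$. Two distinct singular points impose at least $2r+1$, as one sees by taking coordinate points. So the part where $p_1=p_2$ has dimension $D-(2r-1)$, and the rest has at most this dimension. This proves the lower bound for the codimension.

It remains to find a singular locus of codimension $2r-1$ when $(r,d)\neq(2,2)$; for $(2,2)$ the third number is already smaller. The hypersurface $x_0x_1^{d-1}=x_2^d$ is integral and singular. Hence a general hypersurface $S$ singular at $p_1=p_2$ is integral. A general point of $S$ lowers the dimension of any positive-dimensional linear system containing $S$. Since $n-2\geq b-2$, for general $p_3,\ldots,p_n\in S$ the hypersurface through $\bp$ is unique. We obtain singular points of $X_{r,d,n}$ forming a set of dimension $D-(2r-1)$.
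\end{proof}

\section{Applications and examples}\label{sec:app}

\subsection{The determinantal ring}

Let $\cR_{r,d,n}$ be the quotient of the coordinate ring of $(\Aff^{r+1})^n$ by the ideal of maximal minors of the multi-Veronese matrix. It is graded by $\mathbb N^n$.

\begin{theorem}\label{thm:ring}
Let $\chr\Bbbk=0$. The ring $\cR_{r,d,n}$ is a normal domain with rational singularities if and only if $n<n_0$.
\end{theorem}

\begin{proof}
Write $X=X_{r,d,n}$ and $\cR=\cR_{r,d,n}$. The open subset of $\Spec\cR$ where all $n$ vectors are nonzero is a torus bundle over $X$. So the condition is necessary by Theorem~\ref{thm:main}.

Suppose $n<n_0$, so that $d\leq r$. As $X$ has the expected codimension $n-b+1$, the Eagon--Northcott complex \cite{EN62} resolves $\cO_X$ on $(\PP^r)^n$. Its terms are sums of line bundles whose multidegrees have entries $0$ or $-d$. Twisted by $\cO(\mathbf a)$ with $\mathbf a\in\mathbb N^n$, these have no higher cohomology. Therefore
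\[
\rH^0(\cO_X(\mathbf a))=\cR_{\mathbf a},\qquad\rH^i(\cO_X(\mathbf a))=0\quad(i>0).
\]
Let $\widetilde X\subseteq X\times(\Aff^{r+1})^n$ be the total space of the direct sum of the $n$ tautological line bundles on $X$. It has rational singularities by Theorem~\ref{thm:main}. The formulas above give $\rH^0(\cO_{\widetilde X})=\cR$ and $\rH^i(\cO_{\widetilde X})=0$ for $i>0$. Thus $\cR$ is a normal domain, and the proper birational morphism $q\colon\widetilde X\to\Spec\cR$ satisfies $Rq_*\cO_{\widetilde X}=\cO_{\Spec\cR}$. Composing $q$ with a resolution of $\widetilde X$ finishes the proof.
\end{proof}

\begin{remark}
Rational singularities have $F$-rational reductions modulo almost all primes \cite{Har98,MS97}, and $F$-rational rings are pseudo-rational \cite{Smi97}. Hence $\cR_{r,d,n}$ is $F$-rational modulo all but finitely many primes if $n<n_0$, and modulo no prime if $n\geq n_0$.
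\end{remark}

\subsection{Vandermonde hypersurfaces and small dimensions}

In the examples, $\Bbbk=\mathbb C$.

\begin{example}
For $n=b$, the variety $X_{r,d,b}$ is a hypersurface, so $a_E$ is the usual log discrepancy. The multivariate Vandermonde hypersurface is therefore log canonical if and only if $d\leq r$. It is canonical if and only if, in addition, $(r,d)\neq(2,2)$. In particular, the Turnbull--Young hypersurface $X_{3,2,10}$ has canonical singularities, and its singular locus has codimension $3$.
\end{example}

\begin{example}
The first values of the threshold are as follows.
\[
\begin{array}{c|cccccc}
(r,d)&(2,2)&(3,2)&(3,3)&(4,2)&(4,3)&(4,4)\\ \hline
b&6&10&20&15&35&70\\
n_0&6&12&21&20&40&220/3
\end{array}
\]
Among the singular varieties with $r\leq3$ and $d\geq2$, those with rational singularities are exactly $X_{3,2,10}$, $X_{3,2,11}$, and $X_{3,3,20}$. Those that are Du Bois but not rational are exactly $X_{2,2,6}$, $X_{3,2,12}$, and $X_{3,3,21}$.
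\end{example}

The proof of Lemma~\ref{lem:multiplication} gives no information when the characteristic divides $k$. This leaves one case open.

\begin{question}\label{que:smallchar}
If $0<\chr\Bbbk\leq d$ and $b\leq n<n_0$, is $X_{r,d,n}$ pseudo-rational?
\end{question}

\appendix

\section{Discrepancies and jets}\label{sec:appendix}

In this appendix, $Y$ is any normal variety. A \emph{prime divisor over $Y$} is a prime divisor $E$ on a normal variety $Y'$ with a birational morphism $\pi\colon Y'\to Y$. Its \emph{center} is the closure of $\pi(E)$.

\begin{definition}\label{def:aE}
Let $y$ be the generic point of the center of $E$. Viewing sections of the canonical sheaf as rational forms of top degree, set
\[
a_E(Y)=1+\min\{\ord_E\omega\mid0\neq\omega\in\omega_{Y,y}\}.
\]
\end{definition}

A normal Cohen--Macaulay variety $Y$ is \emph{pseudo-rational} \cite{LT81} if $\pi_*\omega_{Y'}=\omega_Y$ for every proper birational morphism $\pi\colon Y'\to Y$ with $Y'$ normal.

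\begin{theorem}\label{thm:criteria}
Let $Y$ be a normal Cohen--Macaulay variety.
\begin{enumerate}
\item $Y$ is pseudo-rational if and only if $a_E(Y)\geq1$ for all $E$. In characteristic zero, this is equivalent to having rational singularities.
\item Over $\mathbb C$, $Y$ is Du Bois if and only if $a_E(Y)\geq0$ for all $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion restates the definition, and the second is Kempf's criterion \cite[Lemma~5.12]{KM98}. For (2), let $\pi\colon Y'\to Y$ be any log resolution, with reduced exceptional divisor $G$. By \cite[Theorem~3.1]{KSS10}, $Y$ is Du Bois if and only if $\pi_*\omega_{Y'}(G)=\omega_Y$. Every $E$ appears on some log resolution, so (2) follows.
\end{proof}

The next lemma is one half of the known description of minimal log discrepancies by jets; see \cite{Mus01,EM04}, and \cite{IR17} for arbitrary characteristic. We include the short argument.

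\begin{lemma}\label{lem:jets}
Let $Y\subseteq\Aff^N$ be a normal complete intersection of dimension $D$, and let $E$ be a prime divisor over $Y$ with center in a closed set $W$. For $m\gg0$,
\[
\dim\{\gamma\in Y(\Bbbk_m)\mid\gamma(0)\in W\}\geq mD-a_E(Y).
\]
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian matrix of the $N-D$ equations of $Y$. Shrink $Y'$ so that $Y'$ and $E$ are smooth, the maximal minors of $J$ generate $\cO_{Y'}(-eE)$, and those of $d\pi$ generate $\cO_{Y'}(-kE)$, for some $e,k\geq0$. A generator of $\omega_Y$ is $dx_{i_1}\wedge\cdots\wedge dx_{i_D}$ divided by the complementary minor of $J$. So $a_E=k-e+1$.

Put $l=m-e$, and assume $l\geq\max\{e,2\}$. The jets in $Y'(\Bbbk_l)$ having contact order one with $E$ form a set of dimension $lD-1$. At each of them, the tangent map of $Y'(\Bbbk_l)\to\Aff^N(\Bbbk_l)$ is the matrix $d\pi$ over $\Bbbk_l$. Its kernel has dimension at most $k$, by the Smith normal form. So the image of this set has dimension at least $lD-1-k$.

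Each point of the image lifts to some $\gamma\in Y(\Bbbk_m)$ coming from an arc on $Y'$ with contact order one. Since $2l\geq m$, the other lifts are the $\gamma+t^l\xi$ with $\xi\in\Bbbk_e^N$ and $J(\gamma)\xi\equiv0\pmod{t^e}$. Along the arc, the exponents of the elementary divisors of $J$ have sum $e$. Hence these lifts form a space of dimension $eD+e$. Adding, we obtain dimension at least $lD-1-k+eD+e=mD-a_E$.
\end{proof}

\end{document}
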